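\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dMTL}{\textsl{datalogMTL}}
\newcommand{\dm}{\Diamond^{-}}
\newcommand{\df}{\Diamond^{+}}
\newcommand{\Si}{\mathbin{\mathcal S}}
\newcommand{\Un}{\mathbin{\mathcal U}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\D}{\mathcal D}
\newcommand{\Op}{\mathcal O}
\newcommand{\Can}{\mathfrak C}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\PS}{\textup{\textsc{PSpace}}}
\newcommand{\ES}{\textup{\textsc{ExpSpace}}}
\newcommand{\PT}{\textup{P}}
\newcommand{\NL}{\textup{NL}}
\newcommand{\Wal}{Wa{\l}\k{e}ga}

\title{A Trichotomy for Querying Log Data\\ with Metric Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

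\begin{document}
\maketitle

\begin{abstract}
The language \dMTL{} extends datalog with metric temporal operators over dense
time. Brandt et al.\ proved it \ES-complete for combined complexity and left
open the data complexity of its propositional fragment. We show that this
fragment is \PS-complete for data complexity. We also classify all its
subfragments given by a choice of operators and of the types of their ranges:
each is \PS-complete, \PT-complete or in \NL. In particular, recursion and
punctual ranges are tractable as long as the bounded non-punctual operators
are all boxes or all diamonds, and `since' and `until' are absent. The proof
uses Higman's lemma, and shows as well that core programs with variables and
with only boxes in their rule bodies are \PT-complete. For combined
complexity, we prove that any single operator with bounded ranges already
gives \ES-hardness.
\end{abstract}

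\section{Introduction}

This paper determines how hard it is to answer a fixed propositional \dMTL{}
query over a log, and which temporal operators are responsible for the cost.
We first recall the setting in which the question arose.

\subsection{Querying sensor logs}

Brandt, Kalayc{\i}, Ryzhikov, Xiao, and Zakharyaschev (2018) proposed \dMTL{}
as an ontology language for timestamped data. A log records the intervals
during which basic propositions hold, and rules with metric temporal operators
define the events of interest. For a single turbine, their running example is
essentially the rule
\begin{equation}\label{eq:trip}
\mathsf{Trip} \leftarrow \boxminus_{[0,60]}\mathsf{Low} \land
\dm_{[60,63]}\boxminus_{[0,10]}\mathsf{High}.
\end{equation}
It detects that the power has been low for a minute and that, at most three
seconds earlier, it had been high for ten seconds. The operators
in~\eqref{eq:trip} inspect \emph{windows} of time: a box checks all the points
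of its window, and a diamond looks for one. An hourly schedule needs a
\emph{punctual} operator, which shifts information by an exact amount:
\begin{equation}\label{eq:check}
\mathsf{Check} \leftarrow \boxminus_{[3600,3600]}\mathsf{Check}.
\end{equation}
Programs tend to be small and logs large, so the relevant measure is data
complexity, where the program is fixed.

\subsection{The complexity of \dMTL}

Brandt et al.\ (2018) proved that \dMTL{} is \ES-complete for combined
complexity, even without individual variables. For data complexity, they
showed that propositional programs are \PT-hard and left the exact complexity
open.

\Wal, Cuenca Grau, Kaminski, and Kostylev (2019a) established
\PS-completeness for the data complexity of programs with variables. The same
authors (2020b) proved that the propositional fragment is NC$^1$-complete over
the integers. Over dense time, the lower bound they record for it is still
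\PT-hardness, and we know of no later improvement. They also studied
\emph{core} programs, which have no conjunctions except in constraints
(\Wal{} et al., 2020a). These are \PS-complete in general, TC$^0$-complete if
$\dm$ is the only operator, and \PT-hard if $\boxminus$ is the only operator.
To our knowledge, no upper bound below \PS{} was known in the last case.

Ryzhikov, \Wal, and Zakharyaschev (2019) classified propositional queries by
the types of their ranges under the \emph{event-based} semantics. There, facts
can be derived only at the timestamps of the log, and every Horn program is in
\PT. Under the continuous semantics studied here, a program can go on
computing long after the log has ended.

\subsection{Our contribution}

We show that propositional \dMTL{} is \PS-complete for data complexity, which
answers the question of Brandt et al. More generally, we consider every
fragment obtained by choosing which operators may be used with punctual
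ranges, which with windows, and which with unbounded ranges.
Theorem~\ref{thm:main} gives the following classification, in which the first
applicable line counts.
\begin{center}
\begin{tabular}{|l|l|}\hline
operators available & data complexity\\\hline
punctual ones and a non-punctual `since' or `until' & \PS-complete\\
punctual ones, box windows and diamond windows & \PS-complete\\
punctual ones and windows of one sort & \PT-complete\\
any other choice & in \NL\\\hline
\end{tabular}
\end{center}
For example, the operators of~\eqref{eq:trip} form a fragment in \NL. Adding
the operator of~\eqref{eq:check} makes the fragment \PS-complete.

The lower bounds are proved in Section~\ref{sec:lower}. There we also
strengthen the \ES-hardness theorem of Brandt et al.\ to every fragment with
at least one bounded operator, punctual or not.

The main work is the polynomial upper bound of Section~\ref{sec:poly}.
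Canonical models are known to be ultimately periodic, but their periods can be
exponential in the data (see, e.g., \Wal, Zawidzki, Wang, \& Cuenca Grau,
2023). With one sort of windows, we show that the period is \emph{independent
of the data}, and that it sets in after linearly many time units. The result
extends to a class of programs with variables, and so settles the complexity
of core programs with $\boxminus$. The \NL{} bounds are proved in
Section~\ref{sec:nl}.

\section{Datalog\textsl{MTL}}\label{sec:prelim}

The timeline is $\mathbb R$. \emph{Intervals} are non-empty, and their
endpoints are $\pm\infty$ or dyadic rationals written in binary. A
\emph{range} $\varrho$ is an interval with non-negative endpoints. A
\emph{program} $\Pi$ is a finite set of rules
$H \leftarrow A_1\land\dots\land A_k$. The head $H$ is a relational atom or
$\bot$, and the $A_i$ are built from relational atoms and $\top$ with the
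following operators:
\begin{itemize}
\item[--] $\boxminus_\varrho A$ (respectively, $\dm_\varrho A$) holds at $t$
if $A$ holds at every (respectively, some) $s$ with $t-s\in\varrho$;
\item[--] $A \Si_\varrho B$ holds at $t$ if $B$ holds at some $s$ with
$t-s\in\varrho$ and $A$ holds throughout $(s,t)$;
\item[--] $\boxplus_\varrho$, $\df_\varrho$ and $\Un_\varrho$ are their mirror
images.
\end{itemize}
Every variable of the head must occur in the body outside the left operands of
$\Si$ and $\Un$. A program is \emph{propositional} if all its predicates are
nullary. We use $\land$ and $\lor$ under temporal operators as abbreviations
that can be removed with fresh predicates. We write $\nxt$ for
$\boxminus_{[1,1]}$ and, for an integer $r\ge0$, $\nxt^r$ for
$\boxminus_{[r,r]}$ and $\nxt^{-r}$ for $\boxplus_{[r,r]}$.

The original syntax also admits inequalities, which we omit, and boxes in
heads. A rule $\boxplus_\varrho P\leftarrow B$ amounts to $P'\leftarrow B$ and
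$P\leftarrow\dm_\varrho P'$. Accordingly, a box in a head counts as a diamond
in a body.

A \emph{data instance} $\D$ is a finite set of facts $\alpha@\iota$, each
saying that the ground atom $\alpha$ holds throughout the interval $\iota$. An
\emph{interpretation} assigns a set of time points to each ground atom. We
treat $\bot$ as a nullary predicate that never occurs in bodies. As bodies are
monotone, the interpretations closed under the rules of $\Pi$ are closed under
intersection. So every interpretation $E$ has a least closed extension
$\Can_{\Pi,E}$, the \emph{canonical model}. We say that $\Pi$ and $\D$ are
\emph{consistent} if $\bot$ holds nowhere in $\Can_{\Pi,\D}$. An interval
$\iota$ is a \emph{certain answer} for $\alpha$ if they are inconsistent or
$\alpha$ holds throughout $\iota$ in $\Can_{\Pi,\D}$.

Every range is of one of three \emph{types}: it is \emph{punctual} (of the
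form $[r,r]$), a \emph{window} (bounded and not punctual), or
\emph{unbounded}. A \emph{kind} is one of the six operators together with one
of the three types. For a set $\Op$ of kinds, an \emph{$\Op$-program} is a
propositional program that uses only kinds from $\Op$. We say that $\Op$ has
\begin{itemize}
\item[--] \emph{shifts} if it contains a punctual kind;
\item[--] \emph{box windows} if it contains $\boxminus$ or $\boxplus$ with
windows, or a punctual $\Si$ or $\Un$;
\item[--] \emph{diamond windows} if it contains $\dm$ or $\df$ with windows.
\end{itemize}
A punctual $\Si$ hides a box window because
$A\Si_{[r,r]}B\equiv\boxminus_{(0,r)}A\land\nxt^r B$ for $r>0$.

A fragment is complete for a class if every program in it gives a problem in
the class, and some program gives a problem that is hard for the class under
logspace reductions.

\begin{theorem}\label{thm:main}
For any set $\Op$ of kinds, the data complexity of consistency checking and
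query answering for $\Op$-programs is
\begin{itemize}
\item[$(i)$] \PS-complete if $\Op$ has shifts and, in addition, has both sorts
of windows or contains a non-punctual $\Si$ or $\Un$;
\item[$(ii)$] \PT-complete if $\Op$ has shifts and exactly one sort of
windows, and contains no non-punctual $\Si$ or $\Un$;
\item[$(iii)$] in \NL{} in all other cases.
\end{itemize}
\end{theorem}

For the upper bound in $(i)$, we use the theorem of \Wal{} et al.\ (2019a)
that consistency checking for any fixed \dMTL{} program is in \PS. The other
bounds are Theorems~\ref{thm:pspace}, \ref{thm:phard}, \ref{thm:poly}
and~\ref{thm:nl}. The three classes are closed under complement, so the next
observation lets us concentrate on consistency.

\begin{proposition}\label{prop:red}
In each case of Theorem~\ref{thm:main}, query answering and inconsistency are
logspace reducible to each other.
\end{proposition}
\begin{proof}
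To test whether $\iota$ is a certain answer for $Q$, take a fresh $Y$, add
facts saying that $Y$ holds outside $\iota$, and add the rules $Y\leftarrow Q$
and $\bot\leftarrow\boxminus_{(0,\infty)}Y\land\boxplus_{[0,\infty)}Y$. The
result is inconsistent iff $\iota$ is a certain answer. Adding unbounded boxes
to $\Op$ does not change the case. Conversely, $\Pi$ and $\D$ are inconsistent
iff $[0,0]$ is a certain answer for a fresh predicate.
\end{proof}

For the upper bounds we use a version of the `rulers' of \Wal{} et al.\
(2019a). We drop the facts whose predicates do not occur in $\Pi$, and rescale
time so that all finite endpoints in $\Pi$ are integers. The \emph{timestamps}
are $0$ and the finite endpoints in $\D$. Their fractional parts divide
$[0,1)$ into $N=O(|\D|)$ \emph{cells}, which are alternately points and open
intervals. We number the cells from left to right and write $(k,c)$ for the
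translate of cell $c$ by $k\in\mathbb Z$. The $k$th \emph{column} is
$[k,k+1)$. A \emph{gap} is a maximal interval of integers whose columns
contain no timestamp.

An interpretation $z$ is \emph{cellular} if every ground atom is constant on
every $(k,c)$. We then write $z_k$ for the set of pairs $(\alpha,c)$ such that
$\alpha$ holds on $(k,c)$. The data is cellular, and $\D_k$ is the same for
all $k$ in a gap.

\begin{lemma}\label{lem:cells}
If $E$ is cellular, then so is $\Can_{\Pi,E}$.
\end{lemma}
\begin{proof}
Let $t$ and $t'$ lie in the same open cell. Take an increasing, piecewise
linear bijection $h$ of $\mathbb R$ that fixes all point cells, commutes with
$s\mapsto s+1$, and maps $t$ to $t'$. It preserves $E$ and all comparisons of
distances with integers. Hence it preserves $\Can_{\Pi,E}$.
\end{proof}

Later papers use the timeline $\mathbb Q$ and rational endpoints. Our results
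hold there too. The proof of Lemma~\ref{lem:cells} is the same, and whether a
cellular interpretation is closed does not depend on the timeline. The
arithmetic we need is in logspace (Hesse, Allender, \& Barrington, 2002).

\section{Hardness of answering \dMTL{} queries}\label{sec:lower}

We use the usual description of a computation by a recurrence. Let $M$ be a
deterministic one-tape Turing machine running on $m-1\ge 2$ tape squares.
Write its configurations $C_0,C_1,\dots$ with the state attached to the
scanned symbol, repeating a halting configuration forever, and put
$w_0w_1w_2\ldots=\#C_0\#C_1\#\ldots$. There is a function $f$, depending only
on $M$, such that $f(a,\#,c)=\#$ and
\begin{equation}\label{eq:rec}
w_{k+m}=f(w_{k-1},w_k,w_{k+1})\qquad(k\ge1).
\end{equation}
We may assume that $M$ accepts iff a designated symbol $\acc$ occurs in this
sequence, and that $\acc$ does not occur in $C_0$. For each symbol $a$, we use
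a predicate $W_a$.

Suppose $\Op$ has shifts. Reversing time if necessary, we may assume that
$\Op$ contains a punctual past kind. It then expresses $\nxt$, as
$\nxt A\equiv\dm_{[1,1]}A\equiv\top\Si_{[1,1]}A$. The equivalences
\[
\boxminus_{(0,1]}A\equiv\nxt\boxplus_{[0,1)}A\equiv A\Si_{[1,1]}A\equiv
\nxt\bigl(A\land(A\Un_{[1,1]}\top)\bigr),\qquad
\dm_{(0,1]}A\equiv\nxt\df_{[0,1)}A
\]
show that $\Op$ expresses $\boxminus_{(0,1]}$ if it has box windows, and
$\dm_{(0,1]}$ if it has diamond windows.

\begin{theorem}\label{thm:pspace}
In case $(i)$ of Theorem~\ref{thm:main}, consistency checking for some fixed
$\Op$-program is \PS-hard.
\end{theorem}
\begin{proof}
Fix a machine $M$ that decides a \PS-complete language without leaving the
squares of its input. For a number $n$ specified below, take the least $h$
with $2^h\ge n$. Define \emph{ticks} $\tau_i$, for $i\in\mathbb Z$, by
$\tau_i=i/2^h$ for $0\le i<n$ and $\tau_{i+n}=\tau_i+1$. We give three
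programs. Each contains the rules
\[
G\leftarrow\nxt G,\qquad\bot\leftarrow W_{\acc},
\]
and each data instance contains $G@(\tau_i,\tau_{i+1})$ for $0\le i<n$. Thus
$G$ holds at all positive non-ticks and at no tick. The $W_a$ will hold only
at ticks, since they are given at ticks and derived by shifting from ticks.

\smallskip\noindent\emph{Both sorts of windows.}
Let $n=m-1$ and $v_k=w_{k+2}$, so that $v_{k+n}=f(v_{k-2},v_{k-1},v_k)$ for
$k\ge0$. The idea is that $\nxt$ moves the tape by $n$ ticks, while a diamond
followed by a box moves a head by $n+1$ ticks. For all symbols $a,b,c$, take
the rules
\begin{align}
X_{ab}&\leftarrow G,\label{r:fill}\\
X_{bc}&\leftarrow\dm_{(0,1]}(W_c\land\boxminus_{(0,1]}X_{ab}),\label{r:move}\\
W_{f(a,b,c)}&\leftarrow\nxt(W_c\land\boxminus_{(0,1]}X_{ab}),\label{r:write}\\
W_c&\leftarrow\nxt(W_c\land X_{ab}).\label{r:copy}
\end{align}
Add the facts $X_{v_{-2}v_{-1}}@[-1,0)$ and $W_{v_i}@[\tau_i,\tau_i]$ for
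$0\le i<n$.

For $i\ge0$, let $j(i)$ be the least $j\ge0$ with $j\equiv i\pmod n$ and
$j(n+1)\ge i$. Then $j(i)=i$ for $i<n$. If $i=\ell(n+1)$, then $j(i)=\ell$ and
$j(i+n)=\ell+n$. If $n+1$ does not divide $i$, then $j(i+n)=j(i)$. We claim
that, in the canonical model,
\begin{itemize}
\item[(a)] $W_c$ holds at $\tau_i$ iff $i\ge0$ and $c=v_{j(i)}$;
\item[(b)] $X_{ab}$ holds at $\tau_i$ iff $(\ell-1)(n+1)<i<\ell(n+1)$ and
$(a,b)=(v_{\ell-2},v_{\ell-1})$, for some $\ell\ge0$.
\end{itemize}
For $i<0$, only the data holds, and the claim is clear. The values at any
other tick are determined by the data and the values at earlier ticks, so we
argue by induction on $i$.

Suppose (b) holds below $i\ge0$. The formula $\boxminus_{(0,1]}X_{ab}$ at
$\tau_i$ requires $X_{ab}$ at $\tau_{i-n},\dots,\tau_{i-1}$. By (b), this
happens iff $i=\ell(n+1)$ and $(a,b)=(v_{\ell-2},v_{\ell-1})$ for some
$\ell\ge0$. In that case $X_{ab}$ also holds at the non-ticks of
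$[\tau_i-1,\tau_i)$: by the data if $\ell=0$, and by~\eqref{r:fill} otherwise.
So \eqref{r:move} and \eqref{r:write} are triggered exactly at the ticks
$\tau_{\ell(n+1)}$, with $(a,b,c)=(v_{\ell-2},v_{\ell-1},v_\ell)$.
Rule~\eqref{r:move} puts $X_{v_{\ell-1}v_\ell}$ on the next $n$ ticks, which
gives (b). Rule~\eqref{r:write} puts $W_{v_{\ell+n}}$ on the tick $n$ places
later. By (b), rule~\eqref{r:copy} copies the symbol $n$ places ahead from
exactly the remaining ticks. This gives (a).

Every $v_\ell$ with $\ell\ge0$ thus appears at some tick, and so $\bot$ is
derived iff $M$ accepts.

\smallskip\noindent\emph{A non-punctual $\Si$.}
Let $\varrho$ be $(0,1]$ or $(0,\infty)$, whichever $\Op$ allows, and let $n$
and $v_k$ be as above. Take the facts $W_{v_i}@[\tau_i,\tau_i]$ and
$G@(\tau_i,\tau_{i+1})$ for $-2\le i<n$, and the rules
\[
W_{f(a,b,c)}\leftarrow
\nxt\bigl(W_c\land G\Si_\varrho(W_b\land G\Si_\varrho W_a)\bigr).
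\]
If $A$ holds only at ticks from $\tau_{-2}$ on, then $G\Si_\varrho A$ holds at
$\tau_i$ iff $A$ holds at $\tau_{i-1}$. By induction, $W_c$ holds at $\tau_i$,
for $i\ge-2$, iff $c=v_i$.

\smallskip\noindent\emph{A non-punctual $\Un$.}
Let $n=m+1$, so that $w_{k+n}=f(w_k,w_{k+1},w_{k+2})$ for $k\ge0$. Take the
facts $W_{w_i}@[\tau_i,\tau_i]$ for $0\le i<n$, and the rules
\[
W_{f(a,b,c)}\leftarrow
\nxt\bigl(W_a\land G\Un_\varrho(W_b\land G\Un_\varrho W_c)\bigr).
\]
As $n>2$, the same induction shows that $W_c$ holds at $\tau_i$, for $i\ge0$,
iff $c=w_i$.
\end{proof}

The next bound is essentially known. The construction for diamonds follows
Brandt et al.\ (2018), and the one for boxes follows Ryzhikov et al.\ (2019)
and \Wal{} et al.\ (2020a). We include it because we need it for these
particular operators.

\begin{theorem}\label{thm:phard}
If $\Op$ has shifts and either sort of windows, then consistency checking for
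some fixed $\Op$-program is \PT-hard.
\end{theorem}
\begin{proof}
The following form of the monotone circuit value problem is \PT-complete. We
are given vertices $0,\dots,2^h-1$, some of them marked, and triples
$e_1,\dots,e_s$ of the form $(u,v,w)$ with $u,v<w$, sorted by $w$. A triple
marks $w$ if $u$ and $v$ are marked. The question is whether a given vertex
$g$ gets marked.

Put $t(i,u)=2i+u/2^h$. The data makes $T$ true at $t(0,u)$ for the initially
marked $u$, and $F$ true at $t(s,g)$. The program contains
$T\leftarrow\nxt^2T$ and $\bot\leftarrow T\land F$. Each $e_i=(u,v,w)$ is
encoded as follows. With diamonds, we make $I_0$, $I_1$, $I_2$ true at
$t(i,u)$, $t(i,v)$, $t(i,w)$, respectively, and use the rule
\[
T\leftarrow I_2\land\dm_{(0,1]}(I_0\land T)\land\dm_{(0,1]}(I_1\land T).
\]
With boxes, we make $X$ true on $[t(i,w)-1,t(i,w))\setminus\{t(i,u),t(i,v)\}$
and use the rules
\[
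X\leftarrow T,\qquad T\leftarrow\boxminus_{(0,1]}X.
\]
In both cases $T$ holds only at the isolated points $t(i,u)$. The new rules
add $T$ at $t(i,w)$ if it holds at $t(i,u)$ and $t(i,v)$, and add it nowhere
else. Hence $\bot$ is derived iff $g$ gets marked.
\end{proof}

For combined complexity, the distinctions of Theorem~\ref{thm:main} disappear
as soon as there is one bounded operator.

\begin{theorem}\label{thm:exp}
If $\Op$ contains a kind with punctual ranges or with windows, then
consistency checking for $\Op$-programs is \ES-complete for combined
complexity.
\end{theorem}
\begin{proof}
Brandt et al.\ (2018) proved the upper bound for all of \dMTL. For the lower
bound, fix a machine that decides an \ES-complete language in space $2^n$ on
inputs of length $n$, and let $m=2^n+1$. Call $[2k,2k+2)$ the $k$th
\emph{block}. The data makes $W_{w_k}$ true on the $k$th block, for
$0\le k\le m$. The blank squares need only one fact. By~\eqref{eq:rec}, the
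rules
\[
W_{f(a,b,c)}\leftarrow\nxt^{2m+2}W_a\land\nxt^{2m}W_b\land\nxt^{2m-2}W_c,
\qquad\bot\leftarrow W_\acc
\]
derive $\bot$ iff the machine accepts.

By symmetry, and since $\top\Si_\varrho A\equiv\dm_\varrho A$, it remains to
express these shifts with $\boxminus$ on windows alone, and with $\dm$ on
windows alone. For every $t$, one of $[t-1,t]$ and $[t,t+1]$ lies in the block
of $t$. So, whenever $A$ holds on a union of blocks and $r\ge1$, we have
\[
\nxt^rA\;\equiv\;\boxminus_{[r-1,r]}A\lor\boxminus_{[r,r+1]}A
\;\equiv\;\dm_{[r-1,r]}A\land\dm_{[r,r+1]}A.
\]
All our shifts are even, so each round of rule applications preserves unions
of blocks. Either replacement therefore leaves the canonical values of the
$W_a$ unchanged.
\end{proof}

\section{Datalog\textsl{MTL} with one sort of windows}\label{sec:poly}

Consider a program without non-punctual $\Si$ and $\Un$. We call it a
\emph{$\Box$-program} if it has no diamond windows, and a
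\emph{$\Diamond$-program} if it has no box windows. Until the definition of
flat programs below, $\Pi$ is a propositional program of one of these two
sorts.

We first normalise $\Pi$. Replace each punctual $\Si$ and $\Un$ by a box and a
shift. A bounded range splits into integer points and open unit intervals. An
unbounded range splits into $(r,\infty)$ and possibly the point $r$. A box is
the conjunction, and a diamond the disjunction, of the operators over these
pieces. Moving the pieces by powers of $\nxt$ and introducing fresh
predicates, we are left with rules of the forms
\begin{align}
&P\leftarrow P_1\land\dots\land P_k\ \ (k\ge0),\qquad
P\leftarrow\nxt Q,\qquad P\leftarrow\nxt^{-1}Q,\label{nf:1}\\
&P\leftarrow\boxminus_{(0,1)}Q\ \text{ in $\Box$-programs},\qquad
P\leftarrow\dm_{(0,1)}Q\ \text{ in $\Diamond$-programs},\label{nf:2}\\
&X\leftarrow\mathop{\mathrm{op}}\nolimits_{(0,\infty)}Q,\qquad
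\mathrm{op}\in\{\boxminus,\boxplus,\dm,\df\}.\label{nf:3}
\end{align}
Rules \eqref{nf:1} and \eqref{nf:2} are called \emph{local}. The head $X$
of~\eqref{nf:3} is a \emph{ray predicate}. It occurs in no other head and is
false in the data. In the canonical model, it therefore holds exactly where
its body does: nowhere, everywhere or on a half-line.

Write $d\prec c$ if cell $d$ precedes cell $c$, or if $d=c$ is open. In a
cellular interpretation, $\boxminus_{(0,1)}Q$ holds on $(k,c)$ iff $Q$ holds
on all the cells
\begin{equation}\label{eq:window}
(k,d)\text{ with }d\prec c\qquad\text{and}\qquad(k-1,d)\text{ with }c\prec d,
\end{equation}
and $\dm_{(0,1)}Q$ holds iff $Q$ holds on one of them.

This description makes sense for any \emph{frame}, by which we mean a finite
linear order of cells, an arbitrary subset of which is marked as open. A
\emph{column} over a frame is a set of pairs (predicate, cell). A \emph{strip}
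of length $\ell$ is a sequence of columns $z_0,\dots,z_\ell$ closed under the
local rules. Here atemporal rules apply in each column, shifts apply between
consecutive columns, and \eqref{nf:2} applies, according
to~\eqref{eq:window}, with heads in $z_1,\dots,z_\ell$.

Fix $q\ge1$. For a tuple $e=(e_0,\dots,e_{q-1})$ of columns, a strip is
\emph{over} $e$ if $z_k\supseteq e_{k\bmod q}$ for all $k$. Let $R_e$ be the
set of pairs $(z_0,z_q)$ of ends of strips of length $q$ over $e$. Its $i$th
power $R_e^i$ consists of the pairs of ends of strips of length $iq$ over $e$.
Strips are closed under componentwise intersection, and hence so is $R_e^i$.

We shall compare the powers of $R_e$ over all frames at once. A language is
\emph{subword-closed} if it is closed under deleting letters. The following
fact is well known.

\begin{lemma}\label{lem:wqo}
In any infinite sequence $L_1,L_2,\dots$ of subword-closed languages over a
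finite alphabet $\Sigma$, there are $i<j$ with $L_i\subseteq L_j$.
\end{lemma}
\begin{proof}
Every subword-closed language is a finite union of products $F_1\cdots F_s$,
where each factor is $\{\varepsilon,a\}$ with $a\in\Sigma$, or $\Gamma^*$ with
$\Gamma\subseteq\Sigma$ (Jullien, 1969; Abdulla et al., 2004). View a product
as a word over the finite set of factors, and a language as a finite sequence
of products. By Higman's (1952) lemma, finite sequences over a
well-quasi-order are well-quasi-ordered by embedding. Applying it twice, we
find $i<j$ such that every product of $L_i$ is a subword of some product of
$L_j$. All factors contain $\varepsilon$, so $L_i\subseteq L_j$.
\end{proof}

A relation $S$ is \emph{dense} if $S\subseteq S^2$. It is \emph{transitive} if
$S^2\subseteq S$.

\begin{lemma}\label{lem:power}
There is $g\ge1$, depending only on $\Pi$ and $q$, such that, for every frame
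and every $e$, the relation $R_e^g$ is dense if $\Pi$ is a $\Diamond$-program,
and transitive if $\Pi$ is a $\Box$-program.
\end{lemma}
\begin{proof}
A frame $C$ together with a fixed number of columns is a word over a fixed
finite alphabet, with one letter for each cell. Deleting letters amounts to
restricting everything to a subframe.

Suppose $\Pi$ is a $\Diamond$-program. If a diamond holds in a subframe, then
it holds in the whole frame. So the restriction of a strip to a subframe is a
strip, and the language
\[
L_i=\{(C,e,x,y)\mid(x,y)\in R_e^i\}
\]
is subword-closed. Lemma~\ref{lem:wqo} gives $i<j$ such that
$R_e^i\subseteq R_e^j$ for all $C$ and $e$.

Suppose $\Pi$ is a $\Box$-program. For columns $x,y$, consider the least strip
of length $iq$ over $e$ whose ends contain $x$ and $y$, and denote its ends by
$x^{(i)}$ and $y^{(i)}$. We show that
\[
L_i=\{(C,e,x,y,x',y')\mid x'\subseteq x^{(i)},\ y'\subseteq y^{(i)}\}
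\]
is subword-closed. Given a subframe $C'$, take the least strip for the
restrictions of $e,x,y$ to $C'$. Extend it to $C$ by making every predicate
true in all cells outside $C'$. The result is a strip, because a box that
holds in $C$ also holds in $C'$. It is over $e$ and its ends contain $x$ and
$y$, so it contains the least such strip over $C$. Thus, whatever is derived
over $C$ in a cell of $C'$ is also derived over $C'$, as required.

Lemma~\ref{lem:wqo} now gives $i<j$ such that $x^{(i)}\subseteq x^{(j)}$ and
$y^{(i)}\subseteq y^{(j)}$ for all $C,e,x,y$. Since $(x,y)\in R_e^j$ iff
$(x^{(j)},y^{(j)})=(x,y)$, and likewise for $i$, we get
$R_e^j\subseteq R_e^i$.

In either case, composing with powers of $R_e$ gives the same inclusion
between $R_e^k$ and $R_e^{k+j-i}$ for all $k\ge i$. So we can take $g=i(j-i)$.
\end{proof}

Neither density nor transitivity rules out exponentially long paths without
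repetitions. To obtain a repetition, we also use closure under intersection.
An $S$-path $x_0,\dots,x_L$ of sets is \emph{least} if $x_i\subseteq y_i$ for
all $i$ and every $S$-path $y_0,\dots,y_L$ with the same ends.

\begin{lemma}\label{lem:repeat}
Let $S$ be a dense or transitive relation on the subsets of an $n$-element
set, closed under componentwise intersection. If $x_0,\dots,x_L$ is a least
$S$-path and $L=2n+4$, then $x_{n+1}=x_{n+2}$.
\end{lemma}
\begin{proof}
It suffices to find $u\subseteq x_{n+1}\cap x_{n+2}$ such that $(u,u)\in S$
and there are paths of length at most $n+1$ from $x_0$ to $u$ and from $u$ to
$x_L$. Indeed, padding with the loop then gives a path of length $L$ with $u$
in positions $n+1$ and $n+2$. As the given path is least,
$x_{n+1}=u=x_{n+2}$.

Suppose $S$ is transitive. The sets $u_k=\bigcap_{k\le i\le L-k}x_i$, for
$1\le k\le n+2$, form an increasing chain. So $u_k=u_{k+1}$ for some
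$k\le n+1$. Call this set $u$; it is contained in $x_{n+1}$ and $x_{n+2}$.
Intersect the pairs $(x_i,x_{i+1})$ for $k\le i<L-k$. Both components of the
result lie between $u_k$ and $u_{k+1}$, and so $(u,u)\in S$. By transitivity,
$(x_0,x_i)$ and $(x_i,x_L)$ are in $S$ for $0<i<L$. Intersecting, we get
$(x_0,u),(u,x_L)\in S$.

Suppose $S$ is dense. Consider all paths from $x_0$ to $x_L$, of any length,
and let $u$ be the intersection of all their inner vertices. Then
$u\subseteq x_{n+1}\cap x_{n+2}$. For $i\ge1$, let $Y_i$ be the set of
vertices in position $i$ on those paths of length greater than $i$. Any edge
can be subdivided, so $Y_i\ne\emptyset$; put $y_i=\bigcap Y_i$.

Subdividing the first edge shows that $Y_i\subseteq Y_{i+1}$. Hence
$y_1\supseteq y_2\supseteq\cdots$, and this sequence is eventually equal to
$u$. Subdividing the last edge shows that every member of $Y_i$ has an
$S$-successor in $Y_{i+1}$. Every member of $Y_{i+1}$ has an $S$-predecessor
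in $Y_i$. Intersecting all the pairs in $S\cap(Y_i\times Y_{i+1})$, we get
$(y_i,y_{i+1})\in S$. Similarly, $(x_0,y_1)\in S$. Thus $(u,u)\in S$. The
$y_i$ take at most $n+1$ values, so deleting repetitions leaves a path of
length at most $n+1$ from $x_0$ to $u$. The path from $u$ to $x_L$ is obtained
symmetrically.
\end{proof}

A cellular $z$ is \emph{$p$-periodic} on an interval $J\subseteq\mathbb Z$ if
$z_k=z_{k+p}$ whenever $k,k+p\in J$. We write $J^{(s)}$ for the set of
integers $k$ such that all of $k-s,\dots,k+s$ are in $J$.

\begin{lemma}\label{lem:period}
There are a multiple $p$ of $q$ and a number $K$, depending only on $\Pi$ and
$q$, with the following property. Let $E$ be a cellular interpretation with
$N$ cells per column in which the ray predicates are false. If $E$ is
$q$-periodic on a finite or infinite interval $J$, then $\Can_{\Pi,E}$ is
$p$-periodic on $J^{(KN)}$.
\end{lemma}
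\begin{proof}
Let $z=\Can_{\Pi,E}$ and $p=gq$, with $g$ from Lemma~\ref{lem:power}. Let $n$
be $N$ times the number of predicates, $L=2n+4$, and $r$ the number of ray
predicates. Choose $K$, independently of $N$, so that $KN\ge(r+1)(Lp+2)$. Call
$k$ a \emph{repeat} if $z_k=z_{k+p}$.

\smallskip\noindent\emph{Step 1: any $KN$ consecutive integers in $J$ include
$k$ and $k+p$, for some repeat $k$.}
Each ray predicate is constant to the left of some column and constant to the
right of it. After removing these at most $r$ columns, we can still find a run
$a,\dots,a+Lp$ on which all ray predicates are constant.

Let $E'$ be $E$ together with the values of the ray predicates in $z$. Then
$z$ is the least interpretation that contains $E'$ and is closed under the
local rules. Indeed, the least such interpretation is contained in $z$, so it
satisfies~\eqref{nf:3} by monotonicity, and so it equals $z$.

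Now $E'$ is $q$-periodic on the run. Put $e=(E'_a,\dots,E'_{a+q-1})$ and
$S=R_e^g$. Then $z_a,z_{a+p},\dots,z_{a+Lp}$ is an $S$-path. Any other
$S$-path of the same length with the same ends expands to a strip over $e$.
Substituting this strip for $z_a,\dots,z_{a+Lp}$ gives an interpretation that
contains $E'$ and is closed under the local rules, and therefore contains $z$.
So our path is least, and Lemmas~\ref{lem:power} and~\ref{lem:repeat} provide
a repeat.

\smallskip\noindent\emph{Step 2: if $i<j$ are repeats and $i,j+p\in J$, then
every $k$ between $i$ and $j$ is a repeat.}
The strips $z_i,\dots,z_j$ and $z_{i+p},\dots,z_{j+p}$ have the same ends. Let
$y$ be obtained from $z$ by overwriting either of them with the other. Then
$y$ contains $E$, since $q$ divides $p$. Every pair of consecutive columns of
$y$ is a pair of consecutive columns of $z$. So $y$ satisfies every rule that
involves only two consecutive columns and holds in $z$. This covers the local
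rules. We check~\eqref{nf:3} for the past operators, the future ones being
symmetric.

For $X\leftarrow\dm_{(0,\infty)}Q$, the rules $X\leftarrow\dm_{(0,1]}Q$ and
$X\leftarrow\nxt X$ hold in $z$, and hence in $y$. Together they imply the
given rule.

For $X\leftarrow\boxminus_{(0,\infty)}Q$, the rule
$X\leftarrow\nxt X\land\boxminus_{(0,1]}Q$ holds in $z$, and hence in $y$.
Suppose $Q$ holds in $y$ everywhere before $t$. As $y$ and $z$ agree on a left
half-line, $X$ holds in $y$ at $t-\ell$ for a sufficiently large integer
$\ell$. Applying the rule $\ell$ times gives $X$ at $t$.

Thus $y$ is closed under $\Pi$, and $z\subseteq y$. The two choices of $y$
give $z_k\subseteq z_{k+p}$ and $z_{k+p}\subseteq z_k$ for $i\le k\le j$.

\smallskip
Finally, let $k\in J^{(KN)}$. By Step~1, there are repeats $i<k<j$ with
$i,j+p\in J$. By Step~2, $k$ is a repeat.
\end{proof}

We allowed periodic inputs in Lemma~\ref{lem:period} in order to handle
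variables. Call a program \emph{flat} if, in every rule, all relational atoms
of the body have the same set of variables; when the head is $\bot$, we only
require this within each conjunct $A_i$. Propositional programs are flat. So
are programs such as the turbine rules of Brandt et al., in which every atom
has the same single variable.

\begin{theorem}\label{thm:poly}
Consistency checking and query answering for flat $\Box$-programs and flat
$\Diamond$-programs are in \PT{} for data complexity.
\end{theorem}
\begin{proof}
Replace subformulas without relational atoms by $\top$. Normalise $\Pi$ as
above, giving each fresh predicate exactly the variables of the formula it
names. The program stays flat, and every temporal rule now has the same
variables in its head and body. Let $z=\Can_{\Pi,\D}$. We first show that
there are $p$ and $K$, depending only on $\Pi$, such that
\begin{equation}\label{eq:per}
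z\text{ is $p$-periodic on $J^{(KN)}$, for every gap $J$.}
\end{equation}

Set aside the rules with head $\bot$. The \emph{support} of a ground atom is
the set of its constants that do not occur in $\Pi$. In a ground instance of a
rule, all body atoms have the same support, and it includes the support of the
head. The inclusion can be proper only for atemporal rules. For a set $A$ of
constants, let $\Pi_A$ consist of the instances in which all atoms have
support $A$. This is a propositional program that, up to renaming, depends
only on $|A|$.

The restriction of $z$ to the atoms with support $A$ is $\Can_{\Pi_A,E_A}$.
Here $E_A$ comprises the data on these atoms and the consequences, in $z$, of
the instances whose bodies have support strictly larger than $A$. So $E_A$ is
obtained from the data and the atoms of larger support by pointwise unions and
intersections, and it is periodic wherever they are. The data is $1$-periodic
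on gaps, and $|A|$ is bounded by the maximal arity. Applying
Lemma~\ref{lem:period} by downward induction on $|A|$, we
obtain~\eqref{eq:per} for all atoms other than $\bot$. The rules for $\bot$
are atemporal, so it holds for $\bot$ too.

Call two columns \emph{equivalent} if they coincide, or lie in the same set
$J^{(KN)}$ and are congruent modulo $p$. There are polynomially many classes,
each a singleton or an arithmetic progression. We compute $z$ as a table
indexed by ground atoms, classes and cells. Start with $\D$. Whenever the body
of a ground rule holds on $(k,c)$, add its head on $(k',c)$ for all $k'$
equivalent to $k$. By~\eqref{eq:per}, this adds only facts of $z$. After
polynomially many rounds nothing changes. The result is then closed under
$\Pi$, and so equals $z$.

Each round takes polynomial time. The body of a local rule in column $k$
depends only on the classes of $k-1$, $k$ and $k+1$, and the triples of
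classes that occur can be listed. The body of~\eqref{nf:3} is determined by
the first or last cell in which $Q$ is true or false, or by the absence of
such a cell; this can be read from the table. Finally, we read off consistency
from the table. We read off certain answers in the same way, having included
the endpoints of the given interval among the timestamps.
\end{proof}

A program is \emph{core} if its rules have the form $H\leftarrow A$ or
$\bot\leftarrow A_1\land A_2$, with no abbreviated conjunctions in $A$, $A_1$
or $A_2$. Core programs without $\Si$ and $\Un$ are flat, and the box program
in the proof of Theorem~\ref{thm:phard} is core. This gives the following.

\begin{corollary}\label{cor:core}
Core programs with atomic heads, predicates of any arity, and only $\boxminus$
in their bodies are \PT-complete for data complexity. The same holds if
$\boxplus$ is also allowed in the bodies.
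\end{corollary}

Flatness cannot be dropped, even for \emph{linear} programs, whose bodies
contain at most one predicate that occurs in a head. This can be seen by
adapting the simulation of Chomicki and Imieli\'nski (1988).

\begin{proposition}\label{prop:linear}
Linear programs with only $\boxminus$ in their bodies are \PS-complete for
data complexity.
\end{proposition}
\begin{proof}
Only hardness needs a proof. Take $M$ as in Theorem~\ref{thm:pspace}. Let
$\mathsf{Next}$ hold at all times along a cycle of constants
$d_0,\dots,d_{m-1}$, and add the facts $W_{w_i}(d_i)@[0,1)$. Take the rules
$\bot\leftarrow W_\acc(y)$ and
\begin{align*}
X_{abc}(y)&\leftarrow\mathsf{Next}(x,y)\land\nxt W_a(x),&
X_{abc}(y)&\leftarrow\nxt^2W_b(y),\\
X_{abc}(y)&\leftarrow\mathsf{Next}(y,x)\land\nxt^3W_c(x),&
W_{f(a,b,c)}(y)&\leftarrow\boxminus_{[1,3]}X_{abc}(y).
\end{align*}
Suppose the atoms $W_a(d_i)$ describe $\#C_j$ on $[4j,4j+1)$. The rules for
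$X_{abc}(y)$ can fill the three unit intervals that make up $[4j+1,4j+4)$. A
closed subinterval of length $2$ meets all three. So the last rule applies iff
all three are filled, and then it applies exactly on $[4j+4,4j+5)$. By
induction, the program reproduces the computation of $M$.
\end{proof}

\section{Datalog\textsl{MTL} without shifts or without windows}\label{sec:nl}

In the remaining cases we look for a model using automata on two-way infinite
words, with B\"uchi conditions at both ends (Perrin \& Pin, 2004). The next
lemma, whose proof is standard, deals with long gaps.

\begin{lemma}\label{lem:walk}
Given such a nondeterministic automaton, letters $u_0,\dots,u_{s+1}$ and
binary numbers $\ell_1,\dots,\ell_s$, one can decide in \NL{} whether the
automaton accepts
$\cdots u_0u_0\,u_1^{\ell_1}\cdots u_s^{\ell_s}\,u_{s+1}u_{s+1}\cdots$.
\end{lemma}
\begin{proof}
Guess, one after another, the states at the borders between the blocks. For
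each infinite block, guess a cycle through an accepting state and a path
connecting it with the border.

For a finite block, we need a walk of length exactly $\ell$ between two given
vertices of a graph with, say, $n$ vertices. If $\ell\le2n^2$, guess it.
Otherwise, such a walk visits a vertex $v$ on a cycle of some length
$c\le n$. Among the walks between the given vertices that visit $v$ and have
length congruent to $\ell$ modulo $c$, a shortest one has length less than
$2nc$. Conversely, such a short walk can be extended to length $\ell$ by going
round the cycle. So it suffices to guess $v$, the cycle and the short walk.
\end{proof}

The first part of the next proof relies on the bounded variability of
non-punctual operators, discovered by Alur, Feder, and Henzinger (1996). The
same idea was used for event-based queries by Ryzhikov et al.\ (2019), and for
streams by \Wal, Kaminski, and Cuenca Grau (2019b).

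\begin{theorem}\label{thm:nl}
In case $(iii)$ of Theorem~\ref{thm:main}, consistency checking for any
$\Op$-program is in \NL{} for data complexity.
\end{theorem}
\begin{proof}
Either $\Op$ has no shifts, or it contains only punctual and unbounded boxes
and diamonds.

\smallskip\noindent\emph{No shifts.}
Write $\Si$ for $\Si_{(0,\infty)}$, and let $\langle$ and $\rangle$ stand for
either sort of bracket. We use $\dm_\varrho A\equiv\top\Si_\varrho A$ for
unbounded $\varrho$, together with the following standard equivalences and
their mirror images (cf.\ Maler, Ni\v{c}kovi\'c, \& Pnueli, 2006):
\begin{align*}
A\Si_{\langle a,b\rangle}B&\equiv
 (A\Si_{\langle a,\infty)}B)\land\dm_{\langle a,b\rangle}B,\\
A\Si_{[0,\infty)}B&\equiv B\lor(A\Si B),\\
A\Si_{(a,\infty)}B&\equiv\boxminus_{(0,a]}\bigl(A\land(A\Si B)\bigr)&&(a>0),\\
A\Si_{[a,\infty)}B&\equiv\boxminus_{(0,a)}A\land
 \boxminus_{(0,a]}\bigl(B\lor(A\land(A\Si B))\bigr)&&(a>0),\\
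\boxminus_{\langle a,\infty)}A&\equiv
 \boxminus_{\langle a,a+1]}(A\land\boxminus_{(0,\infty)}A).
\end{align*}
For the right-to-left direction, take the later of the two witnesses in the
first line, and evaluate the box over $(0,a]$ at distance $a$ in the third and
fourth lines. The other implications are immediate.

We are left with atemporal rules, rules with a single operator whose range is
$(0,\infty)$, and \emph{window rules}
$X\leftarrow\mathop{\mathrm{op}}_\varrho Q$. In the latter, $\mathrm{op}$ is a
box or a diamond, $\varrho$ is a window with integer endpoints bounded by a
constant $b$, and $X$ occurs in no other head and not in the data.

Consider a window rule. Let $Z$ be the set of points where $Q$ is true if
$\mathrm{op}$ is a diamond, and false if it is a box. Let $Z^*$ be $Z+\varrho$
for a past operator and $Z-\varrho$ for a future one. The rule says that $X$
holds throughout $Z^*$ (for a diamond) or throughout its complement (for a
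box). Whatever $Z$ is, each connected component of $Z^*$ has length at least
$1$. So both $Z^*$ and its complement meet any $2b+1$ consecutive columns in
at most $2b+4$ intervals. In the canonical model, $X$ holds exactly on one of
these two sets.

Our automaton reads the cells from left to right. In each, it guesses a set of
predicates that includes the data, excludes $\bot$ and is closed under the
atemporal rules. The rules with range $(0,\infty)$ amount to a fixed
first-order property of the resulting word, in which open cells are marked.
They are therefore checked by a fixed automaton run in parallel.

For each window rule, the automaton keeps a buffer for the $2b+1$ columns
centred at the current one. The buffer contains two sets, each a union of at
most $2b+4$ intervals. The first is the extension of $X$, guessed in advance
and compared with the guess in the current cell. The second is the part of
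$Z^*$ contributed by the cells read so far. A cell in column $k$ contributes
only to columns $k-b,\dots,k+b$. So, when a column leaves the buffer, its part
of $Z^*$ is complete, and the rule is checked there.

An accepting run defines a closed interpretation that contains $\D$ and in
which $\bot$ is false. Conversely, if $\Pi$ and $\D$ are consistent, the
canonical model gives an accepting run by Lemma~\ref{lem:cells}. A state
consists of a constant number of bits and cell indices. Now regard a whole
column as one letter, recording in the state whether accepting states were
visited within it. There are polynomially many states, transitions can be
verified in \NL, and all columns of a gap are the same letter. So
Lemma~\ref{lem:walk} applies.

\smallskip\noindent\emph{Only punctual and unbounded boxes and diamonds.}
The normal form now consists of rules \eqref{nf:1} and~\eqref{nf:3}. By
Lemma~\ref{lem:period}, the canonical model is $p$-periodic on $J^{(KN)}$ for
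every gap $J$. A ray predicate that changes its value must therefore do so
within $O(N)$ columns of a timestamp. Hence we can guess the extensions of all
ray predicates using logarithmic space. It remains to look for a cellular
model without $\bot$ that has these extensions.

For each rule~\eqref{nf:3}, we impose a condition that implies the rule and
holds in the canonical model if the guess is correct. By symmetry, we consider
only the past operators. For $X\leftarrow\dm_{(0,\infty)}Q$, we require $Q$ to
be false at every point that is followed by a point where $X$ is false. For
$X\leftarrow\boxminus_{(0,\infty)}Q$, there are three cases. If $X$ holds
everywhere, there is no condition. If it holds on $(-\infty,\theta]$, we guess
whether $Q$ is false at $\theta$ or in the next cell. If it holds nowhere, we
guess an index $c$ and require $Q$ to be false on $(k,c)$ for infinitely many
$k<0$.

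Neither these conditions nor the rules~\eqref{nf:1} link cells with different
indices. We can thus treat the indices $c$ one at a time. For each $c$,
suitable values on the cells $(k,c)$, $k\in\mathbb Z$, exist iff a fixed
automaton accepts a word made of polynomially many constant blocks. This is in
\NL{} by Lemma~\ref{lem:walk}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and Future Work}

Propositional \dMTL{} is as hard for data complexity as the full language.
Unless $\PT=\PS$, Theorem~\ref{thm:main} identifies exactly the choices of
operators that make it tractable, and Theorem~\ref{thm:exp} shows that this
tractability is invisible to combined complexity.

Three questions remain. First, we have not determined the exact complexity of
the individual fragments in case $(iii)$, for which we prove only an upper
bound. Second, the constants in Lemma~\ref{lem:period} come from Higman's
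lemma, and we give no explicit bounds on them. Such bounds would be needed to
turn Theorem~\ref{thm:poly} into a practical stopping criterion for
materialisation. Third, Corollary~\ref{cor:core} does not cover core programs
that combine shifts with both sorts of windows, for instance by using boxes in
heads as well as in bodies. Our hardness proof for this combination uses
conjunction.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Abdulla, P.~A., Collomb-Annichini, A., Bouajjani, A., \& Jonsson, B.
(2004). Using forward reachability analysis for verification of lossy channel
systems. \emph{Formal Methods in System Design}, 25(1).
\item Alur, R., Feder, T., \& Henzinger, T.~A. (1996). The benefits of
relaxing punctuality. \emph{Journal of the ACM}, 43(1).
\item Brandt, S., Kalayc{\i}, E.~G., Ryzhikov, V., Xiao, G., \&
Zakharyaschev, M. (2018). Querying log data with metric temporal logic.
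\emph{Journal of Artificial Intelligence Research}, 62. arXiv:1703.08982.
\item Chomicki, J., \& Imieli\'nski, T. (1988). Temporal deductive databases
and infinite objects. In \emph{Proc.\ PODS}.
\item Hesse, W., Allender, E., \& Barrington, D.~A.~M. (2002). Uniform
constant-depth threshold circuits for division and iterated multiplication.
\emph{Journal of Computer and System Sciences}, 65(4).
\item Higman, G. (1952). Ordering by divisibility in abstract algebras.
\emph{Proceedings of the London Mathematical Society} (3), 2.
\item Jullien, P. (1969). \emph{Contribution \`a l'\'etude des types d'ordres
dispers\'es}. Thesis, Universit\'e de Marseille.
\item Maler, O., Ni\v{c}kovi\'c, D., \& Pnueli, A. (2006). From MITL to timed
automata. In \emph{Proc.\ FORMATS}.
\item Perrin, D., \& Pin, J.-\'E. (2004). \emph{Infinite Words}. Elsevier.
\item Ryzhikov, V., \Wal, P.~A., \& Zakharyaschev, M. (2019). Data complexity
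and rewritability of ontology-mediated queries in metric temporal logic under
the event-based semantics. In \emph{Proc.\ IJCAI}. arXiv:1905.12990.
\item \Wal, P.~A., Cuenca Grau, B., Kaminski, M., \& Kostylev, E.~V. (2019a).
DatalogMTL: Computational complexity and expressive power. In \emph{Proc.\
IJCAI}, 1886--1892.
\item \Wal, P.~A., Cuenca Grau, B., Kaminski, M., \& Kostylev, E.~V. (2020a).
Tractable fragments of Datalog with metric temporal operators. In \emph{Proc.\
IJCAI}, 1919--1925.
\item \Wal, P.~A., Cuenca Grau, B., Kaminski, M., \& Kostylev, E.~V. (2020b).
DatalogMTL over the integer timeline. In \emph{Proc.\ KR}.
\item \Wal, P.~A., Kaminski, M., \& Cuenca Grau, B. (2019b). Reasoning over
streaming data in metric temporal Datalog. In \emph{Proc.\ AAAI}.
\item \Wal, P.~A., Zawidzki, M., Wang, D., \& Cuenca Grau, B. (2023).
Materialisation-based reasoning in DatalogMTL with bounded intervals. In
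\emph{Proc.\ AAAI}.
\end{list}

\end{document}
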